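\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cs}{{\mathbf S}}
\newcommand{\cL}{\mathcal L}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Critical values and exceptional bases]{Critical values and exceptional bases for the map $\beta x+\alpha \bmod 1$ with a hole at $0$}
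\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B10, 28A78; Secondary: 11J81, 37E05, 68R15}
\keywords{$\beta$-transformation, survivor set, renormalization, covering number, transcendence, Mahler's method}

\begin{abstract}
For $\beta>1$ and $\al\in[0,1)$, consider the points whose orbit under $x\mapsto\beta x+\al\pmod 1$ avoids $[0,t)$. Let $\tau_\al(\beta)$ be the value of $t$ at which their Hausdorff dimension drops to zero. Allaart and Kong determined $\tau_0$ and proved that it is real-analytic outside a set of zero Hausdorff dimension. We give one formula for $\tau_\al(\beta)$, valid for all $\beta$ and $\al$, and use it to prove a sharp form of their theorem: (i) $\tau_\al$ is the sum of a locally absolutely continuous function and an increasing pure jump function; (ii) locally, the number of intervals of length $\ep$ needed to cover the set where $\tau_\al$ is not analytic is asymptotic to $c\,(\log\frac1\ep)^\rho$, where $\rho\approx2.479$ solves $\zeta(\rho-1)=2\zeta(\rho)$; and (iii) for algebraic $\al$, the only algebraic numbers in this set are the jump points and the endpoints of the intervals of analyticity. In particular every infinitely Farey base is transcendental, as Allaart and Kong conjectured. We also answer their question on the joint continuity of the dimension.
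\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In an open dynamical system, a notion going back to Pianigiani and Yorke \cite{PY}, an orbit is discarded as soon as it enters a prescribed hole. One then asks how large the set of surviving points is. For expanding circle maps with a hole adjacent to a fixed point, Urba\'nski \cite{U} studied its Hausdorff dimension as a function of the hole. Glendinning and Sidorov \cite{GS} found all interval holes for which the doubling map has a survivor set of positive dimension, and Agarwal \cite{Ag} treated the maps $x\mapsto kx\pmod 1$ with $k\ge3$.

We consider arbitrary slopes. For $\beta>1$ and $\al\in[0,1)$ let $T_{\beta,\al}(\xi)=\beta\xi+\al\pmod 1$ on $[0,1)$. For $t\in[0,1)$ define the \emph{survivor set} and the \emph{critical value} by
\begin{gather*}
K_{\beta,\al}(t):=\set{\xi\in[0,1): T_{\beta,\al}^n(\xi)\ge t~\forall n\ge0},\\
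\tau_\al(\beta):=\sup\set{t:\dim_HK_{\beta,\al}(t)>0}.
\end{gather*}
Using the open hole $(0,t)$ would change the survivor set by countably many points.

Kalle et al.~\cite{KKLL} proved that for $\al=0$ and $\beta\le2$ the dimension is a devil's staircase in $t$, and asked for the critical value. Langeveld and Samuel \cite{LS} carried several of their results over to the range $\al+\beta\le2$. Allaart and Kong computed $\tau_0(\beta)$, first for $\beta\le2$ in \cite{AK1} and then for all $\beta>1$ in \cite{AK2}. Their main theorem says that $\tau_0$ is left continuous with right-hand limits, that its jumps are upward, and that it is real-analytic, convex and decreasing on each component of an open set whose complement has Hausdorff dimension zero. They isolated an uncountable part $E_\f$ of this complement, the \emph{infinitely Farey set}, and conjectured in \cite[Section 6]{AK1} that all of its elements are transcendental.

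Our main result extends their theorem to every $\al$, determines the size of the exceptional set exactly, and identifies its algebraic elements. Let
\[
X_\al:=\set{\beta>1:\tau_\al\textrm{ is not real-analytic on any neighborhood of }\beta}.
\]
Write $N_\ep(Y)$ for the least number of intervals of length $\ep$ that cover $Y$. With $\varphi$ denoting Euler's function, let $\rho\approx2.479$ be the unique solution in $(2,\f)$ of
\begin{equation}\label{eq:rho}
\sum_{m\ge2}\frac{\varphi(m)}{m^\rho}=1,\quad\textrm{that is,}\quad\zeta(\rho-1)=2\zeta(\rho);\qquad\textrm{and put}\quad\kappa:=\sum_{m\ge2}\frac{\varphi(m)\log m}{m^\rho}.
\end{equation}

\begin{main}\label{main:structure}
Let $\al\in[0,1)$.
\begin{enumerate}[{\rm(i)}]
\item On $(1,\f)$, the function $\tau_\al$ is the sum of a locally absolutely continuous function and a left continuous, increasing, pure jump function. The set $X_\al$ is the closure of the set of jump points. On each component of $(1,\f)\setminus X_\al$ the function $\tau_\al$ is rational, and $(-1)^j\tau_\al^{(j)}>0$ for all $j\ge0$.
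\item There is a locally finite, non-atomic measure $\mu_\al$ with support $X_\al$ such that
\[
\lim_{\ep\to0}\frac{N_\ep(X_\al\cap[a,b])}{(\log\frac1\ep)^\rho}=\frac1{\rho\kappa}\int_{[a,b]}\frac{d\mu_\al(\beta)}{(\log\beta)^\rho}\qquad\textrm{for all }1<a<b.
\]
In particular, $X_\al$ has zero packing dimension. If $(a,b)$ meets $X_\al$, then the Hausdorff measure of $X_\al\cap[a,b]$ for the gauge $r\mapsto(\log\frac1r)^{-s}$ is zero for $s>\rho$ and infinite for $0<s<\rho$.
\item Suppose $\al$ is algebraic. Then a point of $X_\al$ is algebraic if and only if it is a jump point of $\tau_\al$ or an endpoint of a component of $(1,\f)\setminus X_\al$. Furthermore, $\tau_\al(\beta)\in\Q(\al,\beta)$ for every algebraic $\beta>1$.
\end{enumerate}
\end{main}

For $\al=0$, part (iii) proves the conjecture of Allaart and Kong; see Remark \ref{rem:dictionary}. Transcendence was known for the Komornik--Loreti constant \cite{AC}, for a countable family of its relatives \cite[Section 6]{AK1}, and for Sturmian bases \cite{CK}. For $E_\f$, the dimension result in \cite{AK1,AK2} is $\dim_HE_\f=0$.

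To state the formula behind Theorem \ref{main:structure} we need some notation. For $z\in(0,1)$ and $\theta\in\R$ put
\[
g_z(\theta):=(1-z)\sum_{n\ge1}\lceil n\theta\rceil z^n .
\]
Let $\La$ be the set of tuples $\cs=(\theta_1,\dots,\theta_k)$, $k\ge1$, with $\theta_1\in\Q$ and $\theta_2,\dots,\theta_k\in\Q\cap(0,1)$. We call $k$ the \emph{degree} of $\cs$. Let $m_j\ge1$ be the denominator of $\theta_j$ in lowest terms, and set $M_0:=1$, $M_j:=m_1\cdots m_j$ and $|\cs|:=M_k$. Starting from $P_\emptyset=1$, $G_\emptyset=0$ and $|\emptyset|=1$, define rational functions of $z$ by
\begin{equation}\label{eq:PG}
P_{(\cs,\theta)}(z):=(1-z^{|\cs|})P_\cs(z),\qquad G_{(\cs,\theta)}(z):=G_\cs(z)+P_\cs(z)\,g_{z^{|\cs|}}(\theta).
\end{equation}
Thus $P_\cs(z)=\prod_{j=0}^{k-1}(1-z^{M_j})$.

\begin{definition}\label{def:intervals}
For $\cs\in\La$ and $z\in(0,1)$, with $w=z^{|\cs|}$, let
\[
I_\cs(z):=G_\cs(z)+P_\cs(z)\cdot[0,w],\qquad J_\cs(z):=G_\cs(z)+P_\cs(z)\cdot\Big[0,\frac w{1-w}\Big].
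\]
\end{definition}

We will see that, given $z$ and a real number $B$, the tuples $\cs$ with $B\in J_\cs(z)$ are the initial segments of a single sequence $(\theta_j)$, which may be empty, finite or infinite. We call it the \emph{coding} of $(z,B)$.

\begin{main}\label{main:formula}
Let $\beta>1$ and $\al\in[0,1)$, and put $z=1/\beta$ and $B=1+\al/(\beta-1)$. Then
\begin{equation}\label{eq:formula}
\tau_\al(\beta)=1-z-\sum_{\cs\in\La:\,B\in J_\cs(z)}\min\set{B-G_\cs(z),\ P_\cs(z)z^{|\cs|}}.
\end{equation}
Explicitly, $\tau_\al(\beta)=P_\cs(z)+G_\cs(z)-B$ if $B\in I_\cs(z)$. If $B$ lies in no $I_\cs(z)$ and the coding has $k\in\set{0,1,\dots,\f}$ terms, then $\tau_\al(\beta)=\prod_{j=0}^k(1-\beta^{-M_j})$.
\end{main}

\begin{example}\label{ex:formula}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item For $\cs=(\frac12)$ we have $P_\cs=1-z$ and $G_\cs=z/(1-z^2)$. So $\tau_0(\beta)=1/(\beta(\beta^2-1))$ whenever $1\in I_\cs(1/\beta)$, in agreement with \cite{AK1}.
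\item Since $M_j\ge2^{j-1}$ for $j\ge1$, Theorem \ref{main:formula} gives
\[
\Big(1-\frac1\beta\Big)\prod_{j\ge0}\big(1-\beta^{-2^j}\big)\le\tau_\al(\beta)\le1-\frac1\beta .
\]
For $\beta=2$ and $\beta=3$ the lower bound equals $0.175092\ldots$ and $0.3901\ldots$, the constants found in \cite{GS} and \cite{Ag}. Indeed, for integer $\beta$, varying $\al$ amounts to moving the hole around the circle.
\end{enumerate}
\end{example}

Our last result answers a question left open in the revised versions of \cite{AK1} and \cite{AK2}.

\begin{main}\label{main:continuity}
The function $(\beta,\al,t)\mapsto\dim_HK_{\beta,\al}(t)$ is continuous on $(1,\f)\times[0,1)\times[0,1)$.
\end{main}

Closely related continuity results are due to Raith \cite{R} for piecewise monotone maps, and to Lu, Steiner and Zou \cite{LSZ} for binary shifts with a hole.

The idea of renormalizing along a sequence of rational rotation numbers is not new. It is used in \cite{LM,GS,AK1,KSZ}, and our substitutions are those of \cite{AK1} written in terms of partial sums. Products like $P_\cs$ are familiar from kneading theory \cite{GH}, and Bugeaud and Dubickas \cite{BD} established the link between Sturmian words and orbits confined to an interval of length $1/\beta$ for integer $\beta$. What we exploit is that, with $\al$ allowed to vary, renormalization acts on the parameters by the explicit map $(z,B)\mapsto(z^m,(B-g_z(\theta))/(1-z))$. This gives a short proof of Theorem \ref{main:formula}, independent of \cite{AK1,AK2}, and it controls the heights of the renormalized parameters.

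Section \ref{sec:symbolic} sets up the symbolic model, and Section \ref{sec:renormalization} proves Theorem \ref{main:formula}. The three parts of Theorem \ref{main:structure} are proved in Sections \ref{sec:basic}, \ref{sec:geometry} and \ref{sec:transcendence}, and Theorem \ref{main:continuity} in Section \ref{sec:continuity}.

\section{Symbolic survivor sets and rotation intervals}\label{sec:symbolic}

\subsection{The symbolic survivor set}
By a \emph{sequence} we mean a bounded sequence $x=x_1x_2\ldots$ of integers. It is \emph{binary} if all $x_n\in\set{0,1}$. Let $\si$ be the left shift and $s_n(x):=x_1+\dots+x_n$. For $z\in(0,1)$ put
\[
\pi_z(x):=\sum_{n\ge1}x_nz^n=(1-z)\sum_{n\ge1}s_n(x)z^n,\qquad W_z(A,B):=\set{x:A\le\pi_z(\si^nx)\le B~\forall n\ge0}.
\]
Since $x_1=\pi_z(x)/z-\pi_z(\si x)$, the set $W_z(A,B)$ is a subshift over a finite alphabet. For a set $W$ with $\si W\subset W$, let $\cL_n(W)$ be the set of words of length $n$ occurring in $W$. Let $h(W):=\lim\frac1n\log\#\cL_n(W)$ be its entropy, with $h(\emptyset):=0$. For $B\in\R$ define
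\[
\Theta(z,B):=\sup\big(\set0\cup\set{t\in(0,1]:h(W_z(B-1+t,B))>0}\big).
\]

\begin{lemma}\label{lem:dimension}
Let $z=1/\beta$ and $B=1+\al/(\beta-1)$. For $0<t<1$,
\[
\dim_HK_{\beta,\al}(t)=\frac{h(W_z(B-1+t,B))}{\log\beta}.
\]
Consequently, $\tau_\al(\beta)=\Theta(z,B)$.
\end{lemma}

\begin{proof}
The itinerary $x_n=\lfloor\beta T_{\beta,\al}^{n-1}(\xi)+\al\rfloor$ of a point $\xi$ satisfies $\pi_z(\si^nx)=T^n_{\beta,\al}(\xi)+B-1$. Hence, for $0\le t<1$, the itineraries of the points of $K_{\beta,\al}(t)$ form the set
\begin{equation}\label{eq:Sigma}
\Sigma=\set{x:B-1+t\le\pi_z(\si^nx)<B~\forall n\ge0}.
\end{equation}
Let $t>0$ and $W=W_z(B-1+t,B)$. If $x,y\in W$ first differ at index $n$, then $tz^n\le|\pi_z(x)-\pi_z(y)|\le z^{n-1}$. So $\pi_z$ is bi-Lipschitz on $W$ for the metric $z^n$, and $W\setminus\Sigma$ is countable. In this metric a subshift $W$ has Hausdorff dimension $h(W)/\log\beta$, by Furstenberg \cite[Proposition III.1]{Fu}.
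\end{proof}

\begin{lemma}\label{lem:short}
If $B-A<z$, then $h(W_z(A,B))=0$. In particular, $\Theta(z,B)\le1-z$.
\end{lemma}

\begin{proof}
Suppose two sequences in $W=W_z(A,B)$ have different first digits and agree in the next $n$ digits. Comparing their values gives $z\le(1+z^{n+1})(B-A)$, which fails for large $n$. So $\#\cL_{n+1}(W)\le\#\cL_n(W)$ for all large $n$.
\end{proof}

\subsection{Rotation intervals}
The function $g_z$ is strictly increasing and left continuous, with right-hand limits
\[
g_z^+(\theta)=(1-z)\sum_{n\ge1}(\lfloor n\theta\rfloor+1)z^n .
\]
Therefore the \emph{rotation intervals} $R_z(\theta):=[g_z(\theta),g_z^+(\theta)]$, $\theta\in\R$, form a partition of $\R$, ordered by $\theta$. If $\theta$ is irrational, then $R_z(\theta)$ is a point. If $\theta$ has denominator $m$, then $R_z(\theta)$ has length $(1-z)z^m/(1-z^m)$, so it equals $J_{(\theta)}(z)$. We also record that
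\begin{equation}\label{eq:rotation}
g_z^+(0)=z,\qquad g_z(1)=\frac z{1-z},\qquad R_z(\theta+1)=R_z(\theta)+\frac z{1-z},\qquad R_z(\theta)\subset\frac{\theta z}{1-z}+[0,z],
\end{equation}
and that
\begin{equation}\label{eq:floor}
(1-z)\sum_{n\ge1}\lfloor n\theta\rfloor z^n=g_z^+(\theta)-z .
\end{equation}

\begin{lemma}\label{lem:positive}
If $A<g_z(\theta)-z$ and $B\ge g_z(\theta)$, then $h(W_z(A,B))>0$.
\end{lemma}

\begin{proof}
By left continuity choose $\theta'<\theta$ with $g_z^+(\theta')-z\ge A$, and take an integer $N\ge1/(\theta-\theta')$. Let $u_0=0$. On each successive block of $N$ indices let the increments $u_n-u_{n-1}$ be all equal to $\theta$ or all equal to $\theta'$. Put $x_n=\lfloor u_n\rfloor-\lfloor u_{n-1}\rfloor$. Any $n$ consecutive digits of $x$ have sum between $\lfloor n\theta'\rfloor$ and $\lceil n\theta\rceil$, so $x\in W_z(A,B)$ by \eqref{eq:floor}. Two different choices give different partial sums at the end of the first block on which they disagree. Hence the entropy is at least $(\log2)/N$.
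\end{proof}

\begin{lemma}\label{lem:balanced}
If $x\in W_z(g_z(\theta)-z,g_z^+(\theta))$, then the sum of any $n$ consecutive digits of $x$ lies in $[n\theta-1,n\theta+1]$.
\end{lemma}

\begin{proof}
Suppose not, and take a shortest block violating the bound. After a shift it is $x_1\ldots x_n$. The hypothesis is invariant under $(x,\theta)\mapsto(-x,-\theta)$, because $g_z(-\theta)=z-g_z^+(\theta)$. So we may assume $s_n(x)>n\theta+1$, that is, $s_n(x)\ge\lfloor n\theta\rfloor+2$.

For $1\le j<n$, minimality gives $s_n(x)-s_j(x)\le(n-j)\theta+1$, whence $s_j(x)\ge\lfloor j\theta\rfloor+1$. For $j\ge0$ we have
\[
s_{n+j}(x)-\big(\lfloor(n+j)\theta\rfloor+1\big)\ge1+s_j(\si^nx)-\lceil j\theta\rceil .
\]
Summing with weights $(1-z)z^{n+j}$, we obtain
\[
\pi_z(x)-g_z^+(\theta)\ge z^n\big(1+\pi_z(\si^nx)-g_z(\theta)\big)\ge z^n(1-z)>0,
\]
a contradiction.
\end{proof}

\section{Substitutions and renormalization}\label{sec:renormalization}

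\subsection{The substitutions}
Throughout this subsection $\theta=p/m$ is in lowest terms, and $w=z^m$.

\begin{definition}\label{def:substitution}
For $e_0\in\set{0,1}$ and a binary sequence $e=e_1e_2\ldots$, let $\Phi_\theta^{e_0}(e)$ be the sequence $x$ with partial sums
\[
s_n(x)=\lceil n\theta\rceil-e_0\quad\textrm{if }m\nmid n,\qquad s_{jm}(x)=jp-e_0+e_j\quad(j\ge0).
\]
\end{definition}

Equivalently, the numbers $H_n:=s_n(x)-n\theta+e_0$ all lie in $[0,1]$, and $H_{jm}=e_j$. For $m\nmid n$ we have $0<H_n<1$. The digits of $x$ lie in $[\theta-1,\theta+1]$, so $x$ is binary if $0<\theta<1$. From the definition, $\si^mx=\Phi_\theta^{e_1}(\si e)$, and
\begin{equation}\label{eq:value}
\pi_z(\si^{jm}x)=g_z(\theta)-e_jz+(1-z)\pi_w(\si^je)\qquad(j\ge0).
\end{equation}
If $m\nmid n$, then $|s_j(\si^nx)-j\theta|=|H_{n+j}-H_n|<1$ for all $j$, so by \eqref{eq:floor},
\begin{equation}\label{eq:between}
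g_z^+(\theta)-z\le\pi_z(\si^nx)\le g_z(\theta).
\end{equation}

\begin{proposition}\label{prop:renormalization}
Let $0\le A'\le B'\le w/(1-w)$, and put
\[
A=g_z(\theta)-z+(1-z)A',\qquad B=g_z(\theta)+(1-z)B'.
\]
\begin{enumerate}[{\rm(i)}]
\item If $e\in W_w(A',B')$ is binary, then $\Phi_\theta^0(e)$ and $\Phi_\theta^1(e)$ belong to $W_z(A,B)$.
\item If $B'-A'<1$, then $h(W_z(A,B))=\frac1m\,h(W_w(A',B'))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $A+z$ and $B$ lie in $R_z(\theta)$. So (i) follows from \eqref{eq:value} and \eqref{eq:between}.

For (ii), write $W=W_z(A,B)$ and $W'=W_w(A',B')$. Every $e\in W'$ is binary, because in
\[
e_1=(w^{-1}-1)\pi_w(e)+\big(\pi_w(e)-\pi_w(\si e)\big)
\]
the first term lies in $[0,1]$ and the second in $(-1,1)$. The first $jm$ digits of $\Phi^0_\theta(e)$ determine $e_1\ldots e_j$, so (i) gives $h(W)\ge h(W')/m$.

Conversely, take $x\in W$. By Lemma \ref{lem:balanced}, the numbers $s_n(x)-n\theta$, $n\ge0$, lie in $[c,c+1]$ for some $c\in\frac1m\Z$. Since $\gcd(p,m)=1$, there is $0\le n<m$ with $s_n(x)-n\theta\equiv c\pmod1$. Then $\si^nx=\Phi_\theta^{e_0}(e)$, where $e_j=s_{n+jm}(x)-(n+jm)\theta-c\in\set{0,1}$.

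Put $v_j=\pi_w(\si^je)$. By \eqref{eq:value}, $e_j=0$ implies $v_j\le B'$, and $e_j=1$ implies $v_j\ge A'$. Also $v_{j-1}=w(e_j+v_j)$ and $0\le v_j\le w/(1-w)$. Thus $v_j\le v_{j-1}$ if $e_j=1$, and $v_j\ge v_{j-1}$ if $e_j=0$. Suppose both digits occur among $e_0,\dots,e_j$. Comparing $v_j$ with $v_i$, where $i<j$ is the last index with $e_i\ne e_j$, we get $A'\le v_j\le B'$. So either $e_0e_1\ldots$ is constant, or $\si^re\in W'$ for the first $r$ with $e_r\ne e_0$. It follows that $\#\cL_{jm}(W)\le C\big(1+\sum_{i\le j}\#\cL_i(W')\big)$ with $C$ independent of $j$. Hence $h(W)\le h(W')/m$.
\end{proof}

\subsection{The formula for the critical value}

\begin{proposition}\label{prop:recursion}
Let $B\in R_z(\theta)$.
\begin{enumerate}[{\rm(i)}]
\item If $\theta$ is irrational, or if $B=g_z(\theta)$, then $\Theta(z,B)=1-z$.
\item If $\theta$ has denominator $m$, put $w=z^m$ and $B'=(B-g_z(\theta))/(1-z)\in[0,\frac w{1-w}]$. Then
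\[
\Theta(z,B)=(1-z)\max\set{1-B',\Theta(w,B')}.
\]
The maximum equals $1-B'$ if $B'\le w$, and $\Theta(w,B')$ if $B'>w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:short} and \ref{lem:positive}.

For (ii), write $t=(1-z)t'>0$ and $A'=B'-1+t'$. Then $B-1+t=g_z(\theta)-z+(1-z)A'$. If $t'>1$, the entropy of $W_z(B-1+t,B)$ is zero by Lemma \ref{lem:short}. If $t'<1-B'$, it is positive by Lemma \ref{lem:positive}. Otherwise Proposition \ref{prop:renormalization} (ii) applies, and it is positive exactly when $h(W_w(B'-1+t',B'))>0$. This proves the formula.

If $B'\le w$, then $\Theta(w,B')\le1-w\le1-B'$. If $B'>w=g_w^+(0)$, then $B'\in R_w(\theta')$ with $\theta'>0$, so $g_w(\theta')>w$. Lemma \ref{lem:positive} now gives $h(W_w(0,B'))>0$, whence $\Theta(w,B')\ge1-B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:formula}]
Let $\cs\in\La$ and $w=z^{|\cs|}$. By \eqref{eq:PG},
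\begin{equation}\label{eq:children}
J_{(\cs,\theta)}(z)=G_\cs(z)+P_\cs(z)R_w(\theta)\qquad(\theta\in\Q\cap(0,1)).
\end{equation}
By \eqref{eq:rotation}, the intervals $R_w(\theta)$ with real $\theta\in(0,1)$ partition the open interval $(w,\frac w{1-w})$. So the intervals \eqref{eq:children} are pairwise disjoint, are ordered by $\theta$, and lie in the interior of $J_\cs(z)\setminus I_\cs(z)$. Hence the coding is well defined, and the intervals $I_\cs(z)$ are pairwise disjoint.

For $B\in J_\cs(z)$ put
\begin{equation}\label{eq:BS}
B_\cs:=\frac{B-G_\cs(z)}{P_\cs(z)}\in\Big[0,\frac w{1-w}\Big].
\end{equation}
Proposition \ref{prop:recursion} and induction on the degree give
\begin{equation}\label{eq:iterate}
\Theta(z,B)=P_\cs(z)\max\set{1-B_\cs,\Theta(w,B_\cs)}.
\end{equation}
Exactly one of the following cases occurs.

Case I. $B\in I_\cs(z)$ for some $\cs$. Then $B_\cs\le w$, and $\Theta(z,B)=P_\cs(z)(1-B_\cs)$.

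Case II. The coding is a finite tuple $\cs$, and $B\notin I_\cs(z)$. If $\cs$ is empty, then $B=g_z(\theta)$ with $\theta$ irrational. Otherwise $B_\cs=g_w(\theta)$, where $\theta\in(0,1)$ is irrational or $\theta=1$. In either situation Proposition \ref{prop:recursion} gives $\Theta(z,B)=P_\cs(z)(1-z^{|\cs|})$.

Case III. The coding is infinite. Along its initial segments $B_\cs\to0$, so the maximum in \eqref{eq:iterate} tends to $1$. Thus $\Theta(z,B)=\prod_{j\ge0}(1-z^{M_j})$.

By Lemma \ref{lem:dimension} these are the asserted values. The sum in \eqref{eq:formula} telescopes to the same values, since $P_\cs z^{|\cs|}=P_\cs-P_{(\cs,\theta)}$.
\end{proof}

\section{Basic intervals and the variation of the critical value}\label{sec:basic}

We now fix $\al$ and let $\beta$ vary. Throughout, $z=1/\beta$ and $B(\beta)=1+\al/(\beta-1)$. For $\cs\in\La$ and $i\in\set{0,1}$ put $\Phi_\cs^i:=\Phi^i_{\theta_1}\circ\dots\circ\Phi_{\theta_k}^i$.

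\begin{lemma}\label{lem:lift}
Let $\cs\in\La$, $w=z^{|\cs|}$, and let $e$ be binary. Then
\[
\pi_z(\Phi_\cs^i(e))=G_\cs(z)+P_\cs(z)\pi_w(e)-i(1-P_\cs(z)).
\]
If moreover $e\in W_w(B'-1+t,B')$ with $0\le B'\le w/(1-w)$, and $B=G_\cs(z)+P_\cs(z)B'$, then $\Phi_\cs^i(e)\in W_z(B-1+P_\cs(z)t,B)$.
\end{lemma}

\begin{proof}
For $\cs=(\theta_1,\cs')$ we have $P_\cs(z)=(1-z)P_{\cs'}(z^{m_1})$ and $G_\cs(z)=g_z(\theta_1)+(1-z)G_{\cs'}(z^{m_1})$. Both statements follow by induction from \eqref{eq:value} and Proposition \ref{prop:renormalization} (i), where $1-(B-A)=(1-z)(1-(B'-A'))$. At each step the inner sequence is binary, so a negative lower bound $A'$ may be replaced by $0$.
\end{proof}

For a sequence $x$ let
\[
f_x(\beta):=\pi_z(x)-\frac\al{\beta-1}=\sum_{n\ge1}\frac{x_n-\al}{\beta^n}.
\]
Termwise differentiation gives
\begin{equation}\label{eq:derivative}
f_x'(\beta)=-\sum_{n\ge0}\beta^{-n-1}f_{\si^nx}(\beta).
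\end{equation}
Let $f_\ell^\cs<f_*^\cs<f_r^\cs$ be the functions $f_x$ for $x=\Phi_\cs^0(0^\f)$, $\Phi_\cs^0(10^\f)$ and $\Phi_\cs^0(1^\f)$, respectively. By Lemma \ref{lem:lift}, $B(\beta)\in I_\cs(z)$ if and only if $f_\ell^\cs(\beta)\le1\le f_*^\cs(\beta)$. Likewise, $B(\beta)\in J_\cs(z)$ if and only if $f_\ell^\cs(\beta)\le1\le f_r^\cs(\beta)$. Since $J_\cs(z)\subset R_z(\theta_1)$, all three functions satisfy
\begin{equation}\label{eq:f-bounds}
\frac{\theta_1-\al}{\beta-1}\le f(\beta)\le\frac{\theta_1-\al}{\beta-1}+\frac1\beta .
\end{equation}
So only the tuples in $\La_\al:=\set{\cs\in\La:\theta_1>\al}$ can contribute to \eqref{eq:formula}.

\begin{lemma}\label{lem:root}
Let $\cs\in\La_\al$, and let $f$ be one of $f_\ell^\cs,f_*^\cs,f_r^\cs$. Then $f(\beta)=1$ has a unique solution $\beta_f>1$. We have $f>1$ to its left and $f<1$ to its right. If $f(\beta)\ge1$, then $\beta_f\le\beta\exp(f(\beta)-1)$.
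\end{lemma}

\begin{proof}
Write $f=f_x$ with $x=\Phi_\cs^0(e)$. Apply Lemma \ref{lem:lift} with $B'=\pi_w(e)$ and $t=1-w$. It gives $f_{\si^nx}(\beta)>f(\beta)-1$ for all $n$ and $\beta$. By \eqref{eq:derivative}, $f'(\beta)\le-1/\beta$ wherever $f(\beta)\ge1$. By \eqref{eq:f-bounds}, $f(1+)=\f$ and $f(\f)=0$. All the assertions follow.
\end{proof}

Denote the three solutions by $\beta_\ell^\cs<\beta_*^\cs<\beta_r^\cs$, and put
\[
I^\cs:=[\beta_\ell^\cs,\beta_*^\cs],\qquad J^\cs:=[\beta_\ell^\cs,\beta_r^\cs].
\]
As in \cite{AK1}, we call $I^\cs$ a \emph{basic interval}. Then $\beta\in I^\cs$ exactly when $B(\beta)\in I_\cs(1/\beta)$, and similarly for $J^\cs$. So the basic intervals are pairwise disjoint, and the intervals $J^{(\cs,\theta)}$ are pairwise disjoint subintervals of $(\beta_*^\cs,\beta_r^\cs)$, ordered by $\theta$. The \emph{coding} of $\beta$ means that of $(1/\beta,B(\beta))$.

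\begin{remark}\label{rem:dictionary}
Let $\mathbf s$ be the Farey word in which the digit $1$ has frequency $\theta\in(0,1)$. Its partial sums are $\lfloor n\theta\rfloor$, and those of its largest cyclic permutation are $\lceil n\theta\rceil$ (cf.~\cite[Chapter 2]{Lo}). Comparing blocks, we see that the substitution of \cite{AK1} is $\Phi_{\mathbf s}(e)=\Phi_\theta^{1-e_1}(e)$. Hence, for $\al=0$ and $0<\theta_1<1$, our $I^\cs$ and $J^\cs$ are the intervals attached in \cite{AK1} to $\mathbf s_1\bullet\dots\bullet\mathbf s_k$, where $\mathbf s_j$ has frequency $\theta_j$. Their set $E_\f$ consists of the bases in $(1,2]$ with infinite coding. Such a base lies in $X_0$ but is none of the points $\beta_\ell^\cs,\beta_*^\cs,\beta_r^\cs$. The tuples with $\theta_1\ge1$ correspond to the extended Farey words of \cite{AK2}.
\end{remark}

There are $\varphi(m)$ rationals with denominator $m$ in $(0,1]$. So by \eqref{eq:rho},
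\begin{equation}\label{eq:summable}
\sum_{\cs\in\La:\,|\theta_1|\le C}|\cs|^{-s}<\f\qquad\textrm{for all }s>\rho\textrm{ and }C>0.
\end{equation}
If the degree is bounded, the sum is finite for all $s>2$. From now on $1<a<b$ are fixed, and constants may depend on $a$ and $b$.

\begin{lemma}\label{lem:length}
There are $1<a'<b'$ and $C>0$ with the following property. If $J^\cs$ meets $[a,b]$, then $\theta_1<b$, $J^\cs\subset[a',b']$, the derivatives of $f_\ell^\cs$ and $f_*^\cs$ are bounded by $C$ in absolute value on $[a',b']$, and
\[
C^{-1}(\beta_\ell^\cs)^{-|\cs|}\le|I^\cs|\le|J^\cs|\le C(\beta_\ell^\cs)^{-|\cs|}.
\]
In particular, the sum of $|J^\cs|^\gamma$ over these tuples is finite for every $\gamma>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:f-bounds}, every $\beta\in J^\cs$ satisfies $(\beta-1)^2/\beta\le\theta_1-\al\le\beta-1$. This gives the first two claims. The third follows because the digits of the sequences involved lie in $[\theta_1-1,\theta_1+1]$.

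At $\beta=\beta_\ell^\cs$, with $w=z^{|\cs|}$, we have $f_*^\cs-1=P_\cs(z)w$ and $f_r^\cs-1=P_\cs(z)w/(1-w)$. Here
\[
(1-z)\prod_{j\ge0}(1-z^{2^j})\le P_\cs(z)\le1 .
\]
The bound on the derivative of $f_*^\cs$ now gives the lower estimate, and Lemma \ref{lem:root} gives the upper one. The last claim follows from \eqref{eq:summable}.
\end{proof}

\begin{lemma}\label{lem:null}
The set $Y:=(1,\f)\setminus\bigcup_{\cs\in\La_\al}(\beta_\ell^\cs,\beta_*^\cs)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
First fix $z$. The intervals $R_z(\theta)$ with $\theta\in\Q\cap(0,1]$ have total length
\[
(1-z)\sum_{m\ge1}\frac{\varphi(m)z^m}{1-z^m}=\frac z{1-z}.
\]
By \eqref{eq:rotation}, the set $g_z(\R\setminus\Q)$ is therefore null. Applying this to each $z^{|\cs|}$, we see that the numbers $B$ in Case II of the proof of Theorem \ref{main:formula} form a null set. So do those in Case III, by \eqref{eq:summable} and the Borel--Cantelli lemma. Thus the intervals $I_\cs(z)$ have full measure in $\R$.

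Now let $\beta\in Y\cap[a,b]$ and $B=B(\beta)$. By \eqref{eq:rotation}, the tuples for which $I_\cs(z)$ meets $[B,B+1]$ satisfy $|\theta_1|\le C$. By \eqref{eq:summable} with $s=3$, those with $|\cs|>n$ contribute a total length smaller than $r_n:=C'a^{-n/2}$. So, once $r_n<1$, the interval $[B,B+r_n]$ meets some $I_\cs(z)$ with $|\cs|\le n$.

If $B\in I_\cs(z)$, then $\beta$ is an endpoint of $I^\cs$. Otherwise $1<f_\ell^\cs(\beta)\le1+r_n$. Then $\cs\in\La_\al$ by \eqref{eq:f-bounds}, and $\beta<\beta_\ell^\cs\le\beta\exp(r_n)$ by Lemma \ref{lem:root}. There are $O(n^3)$ tuples with $|\theta_1|\le C$ and $|\cs|\le n$. Hence $Y\cap[a,b]$ has measure $O(n^3a^{-n/2})$ for every large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:structure} {\rm(i)}]
By \eqref{eq:formula},
\[
\tau_\al(\beta)=1-\frac1\beta-\sum_{\cs\in\La_\al}\psi_\cs(\beta),\qquad\psi_\cs:=\big(\min\set{1,f_*^\cs}-f_\ell^\cs\big)\mathbf 1_{J^\cs}.
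\]
Suppose $J^\cs$ meets $[a,b]$. By Lemma \ref{lem:length}, $\psi_\cs$ is Lipschitz on $J^\cs$ with a uniform constant, and it vanishes at $\beta_\ell^\cs$. So $\psi_\cs$ is an absolutely continuous function of variation $O(|J^\cs|)$ minus the step function $\psi_\cs(\beta_r^\cs)\mathbf 1_{(\beta_r^\cs,\f)}$, whose height is also $O(|J^\cs|)$. These bounds are summable, which proves the first assertion. The points $\beta_r^\cs$ are distinct. Hence they are exactly the jump points, and the jump at $\beta=\beta_r^\cs$ equals $P_\cs(1/\beta)\beta^{-|\cs|}>0$.

On $I^\cs$ the function $\tau_\al$ is rational, so $X_\al\subset Y$. Conversely, let $U$ be a compact interval containing a point of $Y$ in its interior. If only finitely many basic intervals met $U$, they would cover $U$ by Lemma \ref{lem:null}. Being closed and disjoint, one of them would then contain $U$, which is impossible. So by Lemma \ref{lem:length}, every neighborhood of a point of $Y$ contains some $J^\cs$, and with it a jump point. Thus $X_\al=Y$, and this set is the closure of the set of jump points.

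Finally, let $\beta\in I^\cs$ and $x=\Phi_\cs^1(0^\f)$. By Theorem \ref{main:formula} and Lemma \ref{lem:lift}, $\tau_\al(\beta)=f_x(\beta)$. Apply Lemma \ref{lem:lift} with $e=0^\f$, with $B'=B_\cs$ from \eqref{eq:BS}, and with $t=1-B_\cs>0$. It shows that $f_{\si^nx}(\beta)>0$ for all $n$. Differentiating \eqref{eq:derivative} by Leibniz's rule, we obtain by induction on $j$ that $(-1)^jf^{(j)}_{\si^nx}(\beta)>0$ for all $j,n\ge0$.
\end{proof}

\section{Geometrical structure of the exceptional set}\label{sec:geometry}

Each infinite sequence $(\theta_j)$ whose initial segments lie in $\La_\al$ is the coding of exactly one base, by Lemma \ref{lem:length}. Give a rational number with denominator $m$ the weight $m^{-\rho}$. By \eqref{eq:rho}, the weights in $(0,1)$ add up to $1$. Let $\mu_\al$ be the image of the resulting product measure on codings. Then
\[
\mu_\al(J^\cs)=|\cs|^{-\rho}\qquad\forall\,\cs\in\La_\al .
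\]
This measure is locally finite and non-atomic. Its support is $X_\al$, because it is carried by $X_\al$ and every neighborhood of a point of $X_\al$ contains some $J^\cs$.

\begin{lemma}\label{lem:renewal}
Let $Z(y)$ be the number of tuples of rationals in $(0,1)$, including the empty one, whose denominators have product at most $y$. Then $Z(y)\sim y^\rho/(\rho\kappa)$ as $y\to\f$, and $Z(y)\le Cy^\rho$ for all $y>0$.
\end{lemma}

\begin{proof}
We have $Z(y)=0$ for $y<1$, and $Z(y)=1+\sum_{m\ge2}\varphi(m)Z(y/m)$ for $y\ge1$. So $u(s):=e^{-\rho s}Z(e^s)$ satisfies $u(s)=e^{-\rho s}+(u*\nu)(s)$ for $s\ge0$, where
\[
\nu=\sum_{m\ge2}\varphi(m)m^{-\rho}\delta_{\log m}.
\]
This is a non-arithmetic probability measure with mean $\kappa$. The renewal theorem \cite[Section XI.1]{Fe} gives $u(s)\to\kappa^{-1}\int_0^\f e^{-\rho v}\,dv$. Since $u$ is locally bounded, it is bounded.
\end{proof}

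\begin{proposition}\label{prop:gaps}
Let $n(\ep)$ be the number of basic intervals of length greater than $\ep$ contained in $[a,b]$. Then
\[
\lim_{\ep\to0}\frac{n(\ep)}{(\log\frac1\ep)^\rho}=\frac1{\rho\kappa}\int_{[a,b]}\frac{d\mu_\al(\beta)}{(\log\beta)^\rho}.
\]
\end{proposition}

\begin{proof}
Put $L=\log\frac1\ep$ and fix $k$. By Lemma \ref{lem:length}, every tuple counted by $n(\ep)$ has $|\cs|=O(L)$. Those of degree less than $k$ therefore number $O(L^s)$ for every $s>2$, which is $o(L^\rho)$.

Let $\cs$ have degree $k$, with $J^\cs$ meeting $[a,b]$. Count the tuples $\cs'$ that begin with $\cs$ and satisfy $I^{\cs'}\subset[a,b]$ and $|I^{\cs'}|>\ep$. By Lemma \ref{lem:length} there are at most $Z\big(\frac{L+C}{|\cs|\log\beta_\ell^\cs}\big)$ of them. If $J^\cs\subset[a,b]$, there are at least $Z\big(\frac{L-C}{|\cs|\log\beta_r^\cs}\big)$. By Lemma \ref{lem:renewal} and dominated convergence, all limit points of $\rho\kappa\,n(\ep)/L^\rho$ lie between
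\[
\sum_{J^\cs\subset[a,b]}\frac{\mu_\al(J^\cs)}{(\log\beta_r^\cs)^\rho}\qquad\textrm{and}\qquad\sum_{J^\cs\cap[a,b]\ne\emptyset}\frac{\mu_\al(J^\cs)}{(\log\beta_\ell^\cs)^\rho},
\]
where $\cs$ runs over the tuples of degree $k$. As $k\to\f$, the lengths and the measures of these intervals tend to zero uniformly, and at most two of them appear in the second sum only. So both sums converge to the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:structure} {\rm(ii)}]
The left endpoints of the intervals counted by $n(\ep)$ lie in $X_\al$ and are more than $\ep$ apart. Thus $N_\ep(X_\al\cap[a,b])\ge n(\ep)$.

For the reverse bound, fix $\delta>0$, and choose $\gamma>0$ with $(1+\delta)(1-\gamma)>1$. Remove from $[a,b]$ the interiors of all basic intervals longer than $\ep^{1+\delta}$. At most $n(\ep^{1+\delta})+1$ intervals remain. By Lemmas \ref{lem:null} and \ref{lem:length}, their total length is at most
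\[
\ep^{(1+\delta)(1-\gamma)}\sum_{I^\cs\cap[a,b]\ne\emptyset}|I^\cs|^\gamma<\ep
\]
for small $\ep$. So $N_\ep(X_\al\cap[a,b])\le n(\ep^{1+\delta})+1$. Proposition \ref{prop:gaps} and $\delta\to0$ give the asserted limit. It follows that $X_\al\cap[a,b]$ has box dimension zero, so $X_\al$ has packing dimension zero. It also follows that the Hausdorff measure vanishes for $s>\rho$.

Now let $s<\rho$, and suppose $(a,b)$ meets $X_\al$. Choose $\cs_0$ with $J^{\cs_0}\subset[a,b]$. For large $n$, the solution $s'$ of $\sum_{m=2}^n\varphi(m)m^{-s'}=1$ exceeds $s$. Let $D\subset X_\al$ be the set of bases whose coding is infinite, begins with $\cs_0$, and has only denominators at most $n$ thereafter. It carries a non-atomic probability measure $\nu$ with $\nu(J^\cs)=(|\cs|/|\cs_0|)^{-s'}$ for each initial segment $\cs$ of such a coding that extends $\cs_0$.

Let $V$ be a short interval containing at least two points of $D$. Let $\cs$ be the longest common initial segment of the codings of the points of $V\cap D$. Then $V\cap D$ meets $J^{(\cs,\theta)}$ and $J^{(\cs,\theta')}$ for some $\theta<\theta'$, so $V\supset I^{(\cs,\theta')}$. By Lemma \ref{lem:length}, $\log(1/|V|)\le C|\cs|$, where $C$ now depends on $n$. Therefore
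\[
\nu(V)\le\nu(J^\cs)\le C'\big(\log(1/|V|)\big)^{-s'}.
\]
By the mass distribution principle, $D$ has positive Hausdorff measure for the exponent $s'$, and hence infinite measure for $s$.
\end{proof}

\section{Transcendence of the exceptional bases}\label{sec:transcendence}

Let $\hgt$ denote the absolute logarithmic Weil height. We use the following standard facts \cite[Chapter 3]{W}. For nonzero algebraic $u,v$ we have $\hgt(u^n)=|n|\hgt(u)$ and $\hgt(uv)\le\hgt(u)+\hgt(v)$. If $Q\in\Z[X,Y]$ has degree at most $N$ in each variable, then
\[
\hgt(Q(u,v))\le N\hgt(u)+N\hgt(v)+\log\|Q\|_1,
\]
where $\|Q\|_1$ is the sum of the absolute values of the coefficients. Liouville's inequality says that $\log|u|\ge-d\hgt(u)$ if $u\ne0$ has degree at most $d$. We also need two classical theorems.

\begin{lemma}[Fatou \cite{Fa}]\label{lem:Fatou}
A power series with bounded integer coefficients is either a rational function or transcendental over $\Q(X)$.
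\end{lemma}

\begin{lemma}[Loxton and van der Poorten \cite{LvdP}; see also {\cite[Theorem 1.1]{BL}}]\label{lem:Hecke}
If $\theta\in(0,1)$ is irrational and $w$ is algebraic with $0<|w|<1$, then $\sum_{n\ge1}\lfloor n\theta\rfloor w^n$ is transcendental.
\end{lemma}

An infinite coding gives a chain of functional equations, as in the extension of Mahler's method \cite{M} developed in \cite{LvdP}. Here the denominators $m_j$ may be unbounded and the functions in the chain may degenerate. The next lemma needs no assumption on either. It uses Mahler's auxiliary polynomial together with a compactness argument. For related results on the values of a single power series at a sequence of points tending to zero, see Corvaja and Zannier \cite{CZ}.

\begin{lemma}\label{lem:Mahler}
Let $\KK\subset\R$ be a number field, and let $w_k\in\KK\cap(0,1)$ tend to $0$. Let $F_k$ be power series with coefficients in $\set{0,1}$, none of which is a rational function, such that $F_k(w_k)\in\KK$. Then the ratios
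\[
\frac{\hgt(w_k)+\hgt(F_k(w_k))}{\log(1/w_k)}
\]
are unbounded.
\end{lemma}

\begin{proof}
Suppose they are bounded by $C$, and let $d=[\KK:\Q]$. By Liouville's inequality, for each $Q\in\Z[X,Y]$ of degree at most $N$ in each variable there is $c_Q>0$ such that, for all $k$,
\begin{equation}\label{eq:Liouville}
Q(w_k,F_k(w_k))=0\qquad\textrm{or}\qquad|Q(w_k,F_k(w_k))|\ge c_Q\,w_k^{dCN}.
\end{equation}
Passing to a subsequence, we may assume that $F_k$ converges coefficientwise to a series $F$. By Lemma \ref{lem:Fatou} there are two cases.

Case I. $F=U/V$ with $U,V\in\Z[X]$ and $V(0)\ne0$. The series $F_k-F$ is nonzero, has coefficients in $\set{0,\pm1}$, and vanishes at $0$ to an order $L_k\to\f$. When $w_k<1/3$ we have
\[
\tfrac12w_k^{L_k}\le|F_k(w_k)-F(w_k)|\le\tfrac32w_k^{L_k}.
\]
For large $k$ this contradicts \eqref{eq:Liouville} with $Q=V(X)Y-U(X)$.

Case II. $F$ is transcendental over $\Q(X)$. Fix an integer $N>dC$. Since $(N+1)^2>N^2$, there is a nonzero $Q\in\Z[X,Y]$, of degree at most $N$ in each variable, such that $Q(X,F(X))$ vanishes at $0$ to order at least $N^2$. This series is nonzero. Let $cX^L$ be its lowest term, so that $L\ge N^2>dCN$.

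For large $k$, the series $Q(X,F_k(X))$ has the same lowest term. Its $n$-th coefficient is at most $\|Q\|_1(n+1)^N$ in absolute value, uniformly in $k$. Hence $Q(w_k,F_k(w_k))=(c+o(1))w_k^L$, which again contradicts \eqref{eq:Liouville}.
\end{proof}

\begin{proposition}\label{prop:algebraic}
If $z\in(0,1)$ and $B\in\R$ are algebraic, then for some $\cs\in\La$, either $B\in I_\cs(z)$ or $B$ is the right endpoint of $J_\cs(z)$.
\end{proposition}

\begin{proof}
Let $\KK=\Q(z,B)$. In Case II of the proof of Theorem \ref{main:formula}, $g_w(\theta)$ belongs to $\KK$, where $w$ is a power of $z$. By \eqref{eq:rotation}, \eqref{eq:floor} and Lemma \ref{lem:Hecke}, $\theta$ cannot be irrational. So $\theta=1$, and $B$ is the right endpoint of $J_\cs(z)$. It remains to exclude an infinite coding $(\theta_j)$.

For $k\ge1$ put $w_k=z^{M_k}$ and $B_k=B_{(\theta_1,\dots,\theta_k)}\in\KK$, as in \eqref{eq:BS}. Then
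\[
B_k=\frac{B_{k-1}-g_{w_{k-1}}(\theta_k)}{1-w_{k-1}}\qquad(k\ge2).
\]
Here $(1-w^{m_k})g_w(\theta_k)$ is a polynomial in $w$ of degree at most $m_k$ with coefficients in $\set{0,1}$. Since $\hgt(w_{k-1})=M_{k-1}\hgt(z)$, we get $\hgt(B_k)\le\hgt(B_{k-1})+O(M_k)$. As $M_k\ge2M_{k-1}$, it follows that
\begin{equation}\label{eq:heights}
\hgt(w_k)+\hgt(B_k)=O(M_k)=O(\log(1/w_k)).
\end{equation}

Let $\theta\in\Q\cap(0,1)$. If two binary sequences agree in their first $n\ge0$ digits, then their images under $\Phi^0_\theta$ agree in at least $n+1$ digits. So the binary sequences
\[
e^{(k)}:=\lim_{j\to\f}\Phi^0_{(\theta_{k+1},\dots,\theta_j)}(0^\f)
\]
exist and satisfy $e^{(k)}=\Phi^0_{\theta_{k+1}}(e^{(k+1)})$. By Lemma \ref{lem:lift}, both $\pi_{w_k}(e^{(k)})$ and $B_k$ lie in $J_{(\theta_{k+1},\dots,\theta_j)}(w_k)$ for every $j>k$. Hence $B_k=F_k(w_k)$, where $F_k(X):=\sum_ne_n^{(k)}X^n$.

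We claim that no $e^{(k)}$ is eventually periodic. Suppose $x=\Phi_\theta^0(e)$ has eventual period $q$, where $\theta$ has denominator $m$. The numbers $H_n=s_n(x)-n\theta$ are bounded, so $s_{n+q}(x)-s_n(x)=q\theta$ for large $n$. Thus $m$ divides $q$, and $H_{n+q}=H_n$ for large $n$. Since $e_j=H_{jm}$, the sequence $e$ has eventual period $q/m$. Starting from $e^{(k)}$, this descent could be repeated forever with $m\ge2$ at each step, which is absurd.

A rational power series with coefficients in $\set{0,1}$ has eventually periodic coefficients. So no $F_k$ is rational, and \eqref{eq:heights} contradicts Lemma \ref{lem:Mahler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:structure} {\rm(iii)}]
Let $\al$ and $\beta$ be algebraic. By Proposition \ref{prop:algebraic}, either $\beta\in I^\cs$ or $\beta=\beta_r^\cs$ for some $\cs\in\La_\al$. In both cases $\tau_\al(\beta)\in\Q(\al,\beta)$ by Theorem \ref{main:formula}. If moreover $\beta\in X_\al$, then $\beta$ is one of $\beta_\ell^\cs,\beta_*^\cs,\beta_r^\cs$. Conversely, these points are algebraic, because $f_\ell^\cs,f_*^\cs,f_r^\cs$ are non-constant rational functions with coefficients in $\Q(\al)$.
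\end{proof}

\begin{remark}
The hypothesis on $\al$ cannot be dropped. As $\al$ runs through $[0,1)$, the number $1+\al/(\beta-1)$ runs through a full period of the partition in \eqref{eq:rotation}. So every $\beta>1$ has an infinite coding for uncountably many $\al$. We do not know whether $\tau_0(\beta)$ is transcendental for every $\beta\in E_\f$.
\end{remark}

\section{Joint continuity of the dimension function}\label{sec:continuity}

Fix $(\beta,\al,t)$. Put $z=1/\beta$, $B=B(\beta)$ and $A=B-1+t$, and let $\Sigma$ be the set of itineraries in \eqref{eq:Sigma}. Write $\cL_n=\cL_n(\Sigma)$ and $h=h(\Sigma)$. Points whose itineraries share $n$ digits are within $\beta^{-n}$ of each other, so $h\ge\dim_HK_{\beta,\al}(t)\cdot\log\beta$. The next lemma is a horseshoe construction of the kind introduced by Misiurewicz and Szlenk \cite{MS} and Hofbauer \cite{H}.

\begin{lemma}\label{lem:horseshoe}
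If $0<h'<h$, then there is a subshift $W$ with $h(W)\ge h'$ and $\pi_z(W)\subset(A,B)$.
\end{lemma}

\begin{proof}
On $\Sigma$ the map $\pi_z$ is increasing for the lexicographical order $\prec$. So by \eqref{eq:Sigma}, for any word $v$ and any $y'\prec y\prec y''$ in $\Sigma$,
\begin{equation}\label{eq:convex}
vy',\,vy''\in\Sigma\quad\Longrightarrow\quad vy\in\Sigma .
\end{equation}
Choose $k$ with $e^{kh}>2$, and then $s$ with $e^{-kh}<s<\min\{\frac12,e^{-kh'}\}$. Call the elements of $\cL_k$ \emph{blocks}. A block is \emph{extreme} after a word if it is the smallest or the largest block that can follow this word in $\Sigma$.

We build a graph whose vertices are the blocks. An \emph{edge} of length $r\ge1$ from $u$ to $v_r$ is a string of blocks $v_1\ldots v_r$ with $uv_1\ldots v_r\in\cL_{(r+1)k}$, such that $v_i$ is extreme after $uv_1\ldots v_{i-1}$ for $i<r$ but not for $i=r$. By \eqref{eq:convex}, $uv_1\ldots v_{r-1}y\in\Sigma$ for every $y\in\Sigma$ beginning with $v_r$. Hence every finite path spells a word of $\Sigma$. Distinct paths from the same vertex spell distinct words.

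At most $2^{r-1}\#\cL_k$ edges of length $r$ leave each vertex. So the matrix $\mathcal M$, whose $(u,v)$ entry is the sum of $s^r$ over the edges from $u$ to $v$, has finite entries. Every word in $\cL_{jk}$ consists of a vertex, a path starting there, and a possibly empty string of extreme blocks. Therefore
\[
\f=\sum_{j\ge1}\#\cL_{jk}\,s^{j-1}\le\frac1{1-2s}\sum_{i\ge0}\sum_{u,v}(\mathcal M^i)_{uv}.
\]
So $\mathcal M$ has spectral radius at least $1$, and $\sum_i(\mathcal M^i)_{uu}=\f$ for some $u$. Since $1/s>e^{kh'}$, for some $j$ the closed paths at $u$ of total length $j$ spell a set $U\subset\cL_n$, $n=jk$, with $\#U\ge e^{nh'}+4$. Moreover $U^\N\subset\overline\Sigma\subset W_z(A,B)$.

Delete from $U$ its two smallest and two largest words to obtain $U'$, and let $W=\bigcup_{i<n}\si^i(U'^\N)$. This is a subshift with $h(W)\ge h'$. The points of $[0,1)$ whose itinerary begins with a given word of $U$ form a non-degenerate interval, and these intervals are disjoint and ordered lexicographically. So for $x\in U'^\N$ there are $x^-,x^+\in U^\N$ with $\pi_z(x^-)<\pi_z(x)<\pi_z(x^+)$. Every element of $W$ has the form $vx$, where $x\in U'^\N$ and $v$ is a suffix of a word in $U$. Thus $A\le\pi_z(vx^-)<\pi_z(vx)<\pi_z(vx^+)\le B$.
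\end{proof}

\begin{proof}[Proof of Theorem \ref{main:continuity}]
Let $(\beta_j,\al_j,t_j)\to(\beta,\al,t)$, and define $z_j,A_j,B_j$ accordingly.

Lower semicontinuity is trivial if $h=0$. Otherwise take $W$ as in Lemma \ref{lem:horseshoe}. By compactness there is $\delta>0$ such that $W\subset W_{z_j}(A_j+\delta,B_j)$ for all large $j$. Lemma \ref{lem:dimension} gives $\dim_HK_{\beta_j,\al_j}(t_j)\ge h'/\log\beta_j$ for these $j$. Now let $j\to\f$ and $h'\nearrow h$.

Upper semicontinuity is trivial if $t=0$, where the dimension is $1$. Let $t>0$. Every limit of sequences $x^{(j)}\in W_{z_j}(A_j,B_j)$ along a subsequence lies in $W_z(A,B)$. So for each $n$ we have $\cL_n(W_{z_j}(A_j,B_j))\subset\cL_n(W_z(A,B))$ for all large $j$. By submultiplicativity,
\[
\limsup_{j\to\f}h(W_{z_j}(A_j,B_j))\le\inf_n\frac{\log\#\cL_n(W_z(A,B))}n=h(W_z(A,B)),
\]
with the obvious interpretation if $W_z(A,B)$ is empty. Lemma \ref{lem:dimension} completes the proof.
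\end{proof}

\end{document}
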